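# Necessary and Sufficient Conditions for Posterior Propriety in Structured Additive Distributional Regression Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the posterior is proper in structured additive distributional regression with flat, inverse gamma type and normal beta prime spike and slab priors. The available results, including those of Klein, Carlan, Kneib, Lang and Wagner (2019), are sufficient conditions for densities that are integrable with respect to the predictors. We first find the weakest conditions on design and priors that work for all such densities. We then drop integrability, which fails for location-scale and zero-inflated responses. For a class that contains the Gaussian, Student $t$, Weibull, beta and zero-inflated Poisson distributions, we give a finite criterion that is necessary and sufficient for every data set, every design and all hyperparameters. It reduces to a single rank condition in a common location-scale specification, although deciding propriety is NP-hard in general. For bivariate normal responses with five predictors and flat intercepts, we characterise propriety for almost all data sets.

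## 1 Introduction

Distributional regression gives each parameter of a response distribution its own additive predictor (Rigby and Stasinopoulos, 2005). Bayesian versions of these models usually have partly improper priors. The existence of the posterior then has to be proved, since Markov chain Monte Carlo output need not reveal a failure (Hobert and Casella, 1996). We study this question for the model of Klein et al. (2019), in which effects under selection have normal beta prime spike and slab (NBPSS) priors.

As an example, take independent responses $y_i\sim \mathrm N(\mu_i,\sigma_i^2)$ with

$$\mu_i=\beta_0+\beta_1x_i,\qquad \log\sigma_i=\gamma_0+\gamma_1\mathbb 1[i\le2],\tag{1}$$

flat intercepts, and NBPSS priors on $\beta_1$ and $\gamma_1$. Suppose that the $x_i$ are distinct, that $y_1=y_2$, and that the points $(x_i,y_i)$, $i\ge3$, are not collinear. We will see that the posterior is proper exactly when the tail parameter $a$ in the prior of $\gamma_1$ exceeds $1/2$. The spike in one predictor has to be offset by the tail in the other, so exact conditions must treat the predictors jointly.

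For a single predictor, propriety has been studied by Hobert and Casella (1996) and Sun, Tsutakawa and He (2001) for Gaussian responses. Natarajan and McCulloch (1995), Chen and Shao (2001), Fahrmeir and Kneib (2009), Michalak and Morris (2016) and Rao and Roy (2023) consider other responses. Tak and Morris (2017) give data-dependent conditions for beta-binomial regression with a constant dispersion parameter.

For several predictors, Klein, Kneib and Lang (2015) derive sufficient conditions by reduction to a Gaussian submodel. Klein and Kneib (2016) extend them to scale-dependent priors, and Klein et al. (2019, Theorems 2 and 3) to NBPSS priors. The most recent version we know of is Callegher et al. (2026, Theorem 1). These results require at least one density to be integrable over all its predictors. Unless the parameter space is truncated, no observation has this property in a Gaussian location-scale, zero-inflated Poisson or bivariate normal model. These are the three models that Klein et al. (2019) apply to data.

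Our method is a form of power counting (Weinberg, 1960), related to the tropical analysis of marginal likelihood integrals (Borinsky et al., 2022). Dimensions of polyhedral cones already appear in Natarajan and McCulloch (1995), and the danger of exactly fitted subsamples was pointed out by Fernández and Steel (1999). We make the following contributions:

- Under the assumptions of Klein et al. (2019) on the densities, we find the optimal conditions on design and priors (Theorem 1). We also show that their two theorems need a correction.
- Without these assumptions, we give necessary and sufficient conditions for a large class of response distributions (Theorem 2, our main result). Ties, rank deficiencies and improper variance priors are allowed.
- We make the criterion explicit for location-scale and zero-inflated Poisson regression, and show that deciding propriety is NP-hard.
- We characterise propriety for almost all data in bivariate normal regression with flat intercepts (Theorem 3).

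Section 2 specifies the model. Section 3 contains the general results, and Section 4 treats the three models just mentioned. Section 5 discusses what remains open. Proofs are in the Appendix.

## 2 Bayesian Distributional Regression

Throughout, $|\cdot|$ is the maximum norm, $u^\pm=\max(\pm u,0)$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Constants $C$ may depend on data, design and hyperparameters.

### 2.1 Observation Model

The observations are conditionally independent, with positive likelihood contributions

$$p_i(\eta_{i1},\dots,\eta_{iK})=p(y_i\mid\eta_{i1},\dots,\eta_{iK}),\qquad i=1,\dots,n.\tag{M1}$$

Following Klein et al. (2019, Section 3.4.1), we write the predictors in mixed model form,

$$\eta_k=U_k\beta_{0,k}+\sum_{j\in\mathcal J_k}V_j\beta_j,\qquad \beta_{0,k}\in\mathbb R^{r_k},\quad\beta_j\in\mathbb R^{\kappa_j},\tag{M2}$$

with disjoint sets of effects $\mathcal J_k$. The complete design of predictor $k$ is $X_k=(U_k,V_j:j\in\mathcal J_k)$. We write $X_k[I,T]$ for the rows $I$ of $(U_k,V_j:j\in T)$, and $\operatorname{rk}_k(I,T)$ for the rank of this matrix.

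### 2.2 Prior Distributions

Independently across effects,

$$p(\beta_{0,k})\propto1,\qquad\beta_j\mid\tau_j^2\sim \mathrm N(0,\tau_j^2I).\tag{M3}$$

An effect that is not under selection has

$$p(\tau_j^2)\propto(\tau_j^2)^{-a_j-1}\exp(-b_j/\tau_j^2),\qquad a_j\in\mathbb R,\quad b_j\ge0.\tag{M4}$$

An effect under selection has the NBPSS prior. Marginally, $\tau_j^2$ then follows a mixture of two scaled beta prime distributions with shapes $1/2$ and $a_j>0$ (Klein et al., 2019, Section 3.1), so that

$$p(\tau_j^2)\asymp(\tau_j^2)^{-1/2}(1+\tau_j^2)^{-a_j-1/2}.\tag{M5}$$

The posterior is proper if the integral $m(y)$ of the likelihood against the prior is finite.

Put $\lambda_j=\kappa_j+2a_j$ and

$$c_j=\begin{cases}1&\text{under (M5)},\\-2a_j&\text{under (M4) with }b_j=0,\\ \infty&\text{under (M4) with }b_j>0.\end{cases}$$

For a set $T$ of effects, $a(T)$, $c(T)$ and $\lambda(T)$ denote sums over $T$. The density of $s_j=\log\tau_j$ has the following form:

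- If $c_j<\infty$, then $p(s_j)\asymp e^{g_j(s_j)}$, where $g_j(s)=-2a_js^+-c_js^-$.
- If $c_j=\infty$, then $p(s_j)\propto e^{g_j(s_j)}\exp(-b_je^{-2s_j})$, where $g_j(s)=-2a_js$.

The prior mass of $\{|\beta_j|\le1\}$ is of the order $\int\min(1,e^{-\kappa_js})p(s)\,ds$. It is finite for all $j$ exactly when

$$c_j>0\quad\text{and}\quad\lambda_j>0\quad\text{for all }j.\tag{a.1}$$

Thus (a.1) is necessary for propriety whenever the likelihood is locally bounded away from zero, and **we assume it from now on**. The marginal prior density $\pi_j$ of $\beta_j$ is then positive and radially decreasing. Shifting $s_j$ by $\log|\beta_j|$ in its defining integral gives $\pi_j(\beta_j)\asymp|\beta_j|^{-\lambda_j}$ for $|\beta_j|\ge1$. Hence

$$\int_{|\beta_j-z|\le1}\pi_j(\beta_j)\,d\beta_j\asymp(1+|z|)^{-\lambda_j}.\tag{2}$$

### 2.3 Polyhedral Kernels

A function on $\mathbb R^q$ is called *piecewise linear* if it is linear on each of finitely many closed polyhedral cones that cover $\mathbb R^q$.

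**Definition.** Let $\ell_1,\dots,\ell_L$ be affine functions on $\mathbb R^D$, possibly constant, and let $h,v_1,\dots,v_L$ be piecewise linear on $\mathbb R^q$. Put

$$\Delta(\beta,x)=\max_l\ \ell_l(\beta)^+e^{-v_l(x)},$$

with $\Delta=0$ if $L=0$. A function $F(\beta,x)$ is a *polyhedral kernel* with height $h$ and pairs $(\ell_l,v_l)$ if, for all $R,N>0$,

$$F\ge C_R^{-1}e^{h}\quad\text{on }\{\Delta\le R\},\tag{K1}$$

$$F\le C_N\,e^{h}(1+\Delta)^{-N}\quad\text{everywhere}.\tag{K2}$$

Linear substitutions in either argument preserve this property. So do products, for which the heights are added and the pairs are pooled.

For a response density, the first argument is a location predictor $\mu_i$, and the second is the vector $\zeta_i$ of the remaining predictors. The location predictor may be absent ($D=0$).

### 2.4 Special Cases

We drop the index $i$. The first four cases follow directly from the densities, and the last two are verified in Appendix A.6.

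- **Location-scale families.** Let $p=e^{-\zeta}f((y-\mu)e^{-\zeta})$, where $f$ is positive, continuous and decays faster than every power. Then $h=-\zeta$ and the pairs are $(\pm(y-\mu),\zeta)$. This covers Gaussian, logistic and asymmetric Laplace responses and, on the log scale, log-normal and Weibull responses.
- **Censored observations** from these families have $h=0$. The single pair is $(y-\mu,\zeta)$ under right censoring and $(\mu-y,\zeta)$ under left censoring. Heteroscedastic probit and logit models are included.
- **Student $t$ responses** with fixed degrees of freedom $\nu$ are Gaussian with log scale $\zeta+\xi$, where $\xi$ has density proportional to $e^{-\nu\xi}\exp(-\nu e^{-2\xi}/2)$. This factor has height $-\nu\xi$ and pair $(1,\xi)$. We treat $\xi$ as a further predictor with identity design and flat prior.
- **Zero-inflated Poisson responses** have no location predictor. With log rate $\zeta_1$ and log odds $\zeta_2$ of an excess zero,
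$$p=\frac{\exp(y\zeta_1-e^{\zeta_1})}{y!\,(1+e^{\zeta_2})}+\frac{\mathbb 1[y=0]}{1+e^{-\zeta_2}}.$$
The first term has height $y\zeta_1-\zeta_2^+$ and pair $(1,-\zeta_1)$. For $y=0$, the second has height $-\zeta_2^-$ and no pair.
- **Beta responses** with logit mean $\mu$ and precision $e^\zeta$ have $h=\zeta^+/2-\zeta^-$ and pairs $(\pm(\operatorname{logit}y-\mu),-\zeta^+/2)$.
- **Gamma and negative binomial responses** with mean $e^\mu$ and shape $e^\zeta$ narrowly miss the class. For a gamma response, take $h=\zeta^+/2-\zeta^-$ and pairs $(\mu-\log y,-h)$, $(\log y-\mu,-\zeta^+/2+\epsilon\zeta^-)$. For a positive count, take $h=-\zeta^-$ and pairs $(\mu,\zeta^-)$, $(-\mu,\epsilon\zeta^-)$. Then (K1) holds with $\epsilon=0$, and (K2) holds with every $\epsilon>0$. A zero count is a polyhedral kernel with $h=0$ and pair $(\mu,\zeta^-)$.

## 3 Propriety of the Posterior Distribution

### 3.1 Integrable and Bounded Densities

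Labels of the form (c.$\cdot$) refer to Klein et al. (2019). Their conditions (c.1) and (c.2) state that, for a non-empty set $S$ of observations,

$$p_i\text{ is integrable over }\mathbb R^K\text{ for }i\in S,\qquad p_i\text{ is bounded for }i\notin S.\tag{3}$$

We first determine how much can be deduced from (3).

*b. Conditions for integrable and bounded densities.* For all $k$ and all non-empty $T\subseteq\mathcal J_k$,

$$\operatorname{rk}_k(S,\emptyset)=r_k\quad\text{and}\quad\operatorname{rk}_k(S,\mathcal J_k)=|S|,\tag{b.1}$$

$$\operatorname{rk}_k(S,T)-r_k+2a(T)>0,\tag{b.2}$$

$$|S|-\operatorname{rk}_k(S,\mathcal J_k\setminus T)<c(T).\tag{b.3}$$

Condition (b.2) controls large variances and follows from (b.1) if the variance priors are proper. Condition (b.3) limits the rank that is lost when the effects in $T$ shrink to zero. An observation whose density is both integrable and bounded may be placed inside or outside $S$.

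**Theorem 1.** *Suppose that no $X_k$ has a zero row in $S$. The posterior is proper for all positive functions $p_1,\dots,p_n$ satisfying (3) if and only if (b.1)–(b.3) hold.*

The proof is in Appendix A.1.

**Remark 1.** Klein et al. (2019) impose their rank conditions on a submodel that need contain only one observation from $S$. This does not suffice. Take Poisson responses $y=(1,0,\dots,0)'$ with $n\ge3$ and $\eta_i=\beta_0+\beta_1(i-1)+u_i$. Let $\beta_0,\beta_1$ be flat, and let the $u_i$ be i.i.d. random effects with a proper inverse gamma variance prior. All conditions of their Theorem 2 hold, with the full model as submodel. Yet the likelihood increases to a positive limit as $\beta_1\to-\infty$, so the posterior is improper. With an NBPSS prior the example applies to their Theorem 3, since the sum of squares in (c.10a) is almost surely positive. Callegher et al. (2026) impose their rank conditions on $S$, which excludes this example.

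### 3.2 Exact Conditions without Integrability

Now let every $p_i$ be a polyhedral kernel. Collect the coefficients of the location predictor in $\beta\in\mathbb R^D$ and those of all other predictors in $\gamma$. Denote the corresponding sets of effects by $\mathcal J_\mu$ and $\mathcal J_\zeta$, and write $\gamma_j$ for $\beta_j$ if $j\in\mathcal J_\zeta$. With $s=(s_j)_{j\in\mathcal J_\mu}$ and $x=(\gamma,s)\in\mathbb R^q$,

$$m(y)=\iint F(\beta,x)\,d\beta\prod_{j\in\mathcal J_\zeta}\pi_j(\gamma_j)\,dx,\tag{4}$$

where $F$ is the likelihood times the prior of $(\beta,s)$. By Section 2.2, $F$ is a polyhedral kernel with height

$$h(x)=\sum_{i=1}^nh_i(\zeta_i)+\sum_{j\in\mathcal J_\mu}\{g_j(s_j)-\kappa_js_j\}.$$

Its pairs $(\ell_l,v_l)$, $l=1,\dots,L$, are those of the observations and those of the effects $j\in\mathcal J_\mu$. Effect $j$ contributes $(\pm\beta_{jm},s_j)$ for each coordinate $m$, and also $(1,s_j)$ if $c_j=\infty$.

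Let $\ell_l^\circ$ be the linear part of $\ell_l$. For $A\subseteq\{1,\dots,L\}$, define

$$Q(A)=\{\beta:\ell_l(\beta)\le0,\ l\in A\},\qquad Q^\circ(A)=\{\beta:\ell^\circ_l(\beta)\le0,\ l\in A\}.$$

Put $A_t(x)=\{l:v_l(x)<t\}$ and $\mathcal C=\{x:Q(A_0(x))\ne\emptyset\}$. For $x\in\mathcal C$, let

$$\Phi(x)=h(x)+\int_0^\infty\dim Q^\circ(A_t(x))\,dt-\int_{-\infty}^0\operatorname{codim}Q(A_t(x))\,dt.\tag{5}$$

Finally, let $\mathcal N=\{x\in\mathcal C:\Phi(x)=0\}$ and, for $T\subseteq\mathcal J_\zeta$,

$$\mathcal N_T=\{x\in\mathcal N:\gamma_j=0\text{ for all }j\in\mathcal J_\zeta\setminus T\}.$$

*d. Conditions for polyhedral kernels.*

$$\Phi\le0\quad\text{on }\mathcal C,\tag{d.1}$$

$$\mathcal N_\emptyset=\{0\},\tag{d.2}$$

$$\dim\mathcal N_T<\sum_{j\in T}(\kappa_j+2a_j)\quad\text{for all non-empty }T\subseteq\mathcal J_\zeta.\tag{d.3}$$

The set $\mathcal C$ consists of the directions along which the constraints that become tight can all be met. Along such a direction, $\Phi$ is the exponential growth rate of $\int F\,d\beta$. Condition (d.1) excludes growth. Where the rate is zero, only the polynomial prior tails remain, and (d.2) and (d.3) compare them with the dimension of the set of such directions.

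If $Q^\circ(\{1,\dots,L\})\ne\{0\}$, then $\Phi(0)=\infty$ and (d.1) fails. Otherwise, $\mathcal C$ is a finite union of closed polyhedral cones on which $\Phi$ is linear (Appendix A.3). All three conditions can then be checked by finitely many linear programmes.

**Theorem 2.** *Consider the model (M1)–(M5) under (a.1), with arbitrary data and design matrices, and let every $p_i$ be a polyhedral kernel. The posterior is proper if and only if (d.1)–(d.3) hold.*

*If the $p_i$ are finite sums of polyhedral kernels, the posterior is proper if and only if (d.1)–(d.3) hold for every choice of one summand per observation.*

**Corollary 1.** *For gamma or negative binomial responses, compute $\Phi$ from Section 2.4 with $\epsilon=0$. Then (d.1)–(d.3) are necessary for propriety. They are also sufficient if $\zeta_i\ge0$ on $\mathcal N$ for all $i$ with $y_i>0$.*

Both results are proved in Appendix A.3.

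## 4 Applications

None of the following models satisfies (3). In Sections 4.1 and 4.3, integration over the location already gives a positive constant. In Section 4.2, the density has a positive limit as $\zeta_2\to-\infty$.

### 4.1 Location-Scale Regression

Consider uncensored observations from the first class in Section 2.4, with $\eta_1=\mu$ and $\eta_2=\zeta$. Assume that $U_1$ has full column rank, as is clearly necessary. Let $\operatorname{df}(I,T)=|I|-\operatorname{rk}_1(I,T)$, and say that $T$ *fits* $I$ if $y_I$ lies in the column space of $X_1[I,T]$. Put

$$I_t=\{i:\zeta_i<t\},\qquad T_t=\{j\in\mathcal J_1:s_j\ge t\}.$$

Then $x\in\mathcal C$ exactly when $T_0$ fits $I_0$ and $c(\mathcal J_1\setminus T_0)<\infty$, and (5) becomes

$$\Phi=\int_{-\infty}^0\{\operatorname{df}(I_t,T_t)-c(\mathcal J_1\setminus T_t)\}\,dt-\int_0^\infty\{n-r_1-\operatorname{df}(I_t,T_t)+2a(T_t)\}\,dt.\tag{6}$$

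We call $y$ *generic* if $\operatorname{df}(I,T)=0$ whenever $T$ fits $I$. This excludes finitely many proper subspaces of $\mathbb R^n$. Leverages below refer to the matrix $U_1$.

**Corollary 2.** *Let $y$ be generic and let all variance priors be proper.*

1. *Condition (d.1) holds, so propriety is equivalent to (d.2) and (d.3). Moreover, $\mathcal N$ consists of all $(\gamma,0)$ such that $\zeta_i\le0$ for every observation of leverage less than one, and the rows of $X_1$ with $\zeta_i<0$ are linearly independent.*
2. *If the flat part of the scale predictor is an intercept, the posterior is proper if and only if $\operatorname{rk}(X_1)<n$.*
3. *If no observation has leverage one, both statements hold for beta and gamma responses. Here $\zeta$ is replaced by $-\zeta$, and genericity refers to $\operatorname{logit}y$ or $\log y$.*

Statement 2 places no restriction on the number, dimension or rank of the penalised effects in the scale predictor. The next result shows that no equally simple rule can be expected in general.

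**Corollary 3.** *Deciding whether the posterior is improper is NP-hard, even for Gaussian location-scale regression with rational designs, generic rational data and only flat priors.*

Formula (6) and both corollaries are proved in Appendix A.4.

**Remark 2 (Ties).** Suppose that the indicator of a group $G$ lies in the column space of $X_2$, and that $T$ fits $G$ with $\operatorname{df}(G,T)>c(\mathcal J_1\setminus T)$. Then $\Phi>0$ at $\zeta=-\mathbb 1_G$, $s=-\mathbb 1_{\mathcal J_1\setminus T}$. For instance, let the mean consist of a flat intercept and $J$ effects under selection. A cluster of $J+2$ equal responses with its own scale effect then makes the posterior improper for all hyperparameters.

Example (1) is a borderline case. There, $\mathcal C=\{\gamma_0\ge0\}$ and $\operatorname{df}(\{1,2\},\emptyset)=1=c(\mathcal J_1)$. Formula (6) gives $\Phi\le0$ and $\mathcal N=\{\gamma_0=0,\ \gamma_1\le s\le0\}$. Hence (d.2) holds, and (d.3) reads $2<1+2a$.

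### 4.2 Zero-Inflated Poisson Regression

**Corollary 4.** *The zero-inflated Poisson posterior is proper if and only if (d.2) and (d.3) hold for the set $\mathcal N$ of all $\gamma$ with*

$$\zeta_{i1}=0\text{ and }\zeta_{i2}\le0\quad\text{if }y_i>0,\qquad\qquad\zeta_{i1}\le0\text{ or }\zeta_{i2}\ge0\quad\text{if }y_i=0.$$

The proof is in Appendix A.4. A related separation phenomenon affects maximum likelihood estimation in zero-inflated logistic regression (Tomo, Eguchi and Yoneoka, 2026).

**Remark 3.** A flat intercept in $\zeta_2$ violates (d.2) for every data set. This applies to the patent citation model of Klein et al. (2019) if its intercept has the flat prior that they specify for linear effects not under selection. Suppose instead that $\zeta_2$ has no flat part, that all variance priors are proper, and that $U_1$ has full column rank on the positive counts. Then the $\gamma_j$ determine the flat coefficients on $\mathcal N$. Hence $\dim\mathcal N_T\le\sum_{j\in T}\kappa_j$, and the posterior is proper.

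### 4.3 Bivariate Normal Regression

Let the five predictors be $\mu_1,\mu_2,\log\sigma_1,\log\sigma_2$ and $\eta$, with correlations $\rho_i=\eta_i/\sqrt{1+\eta_i^2}$. This model needs a separate argument. Write $y=(y_1,y_2)\in\mathbb R^n\times\mathbb R^n$, and let $\theta$ collect the coefficients of the first four predictors. With componentwise division, define

$$\mathcal S=\left\{y:\ \frac{y_2-\mu_2}{\sigma_2}=\pm\frac{y_1-\mu_1}{\sigma_1}\ \text{ for some }\theta\text{ and one common sign}\right\}.$$

**Theorem 3.** *Let the flat part of each predictor be an intercept. Let all variance priors be proper, with $a_j>2$ in the scale and correlation predictors. For Lebesgue almost every $y$, the posterior is proper if and only if $y\notin\mathcal S$. In particular, it is proper for almost every $y$ if*

$$n>\operatorname{rk}(X_1)+\operatorname{rk}(X_2)+\operatorname{rk}(X_3,X_4).$$

The proof is in Appendix A.5. The prior assumptions hold when all effects other than the flat intercepts are under selection with $a_j=5$, the value that Klein et al. (2019) use in their undernutrition analysis.

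## 5 Summary and Discussion

Theorem 1 gives everything that follows from integrability and boundedness in the form (3). Theorem 2 replaces these assumptions by information on the shape of the density. For polyhedral kernels it settles propriety for all data, designs and hyperparameters, including borderline cases. In practice, flat zero-inflation intercepts must be avoided, and tied responses need attention when a spike in the mean predictor meets a cluster effect in the scale predictor.

We fall short of an exact criterion for every distribution in use. For gamma and negative binomial responses, sufficiency remains open when the side condition of Corollary 1 fails. Distributions whose tail index has its own predictor are not covered by Theorem 2. Finally, Theorem 3 allows only intercepts to be flat and leaves out a null set, so it does not certify a particular rounded data set.

## Appendix A: Proofs

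### A.1 Proof of Theorem 1

Let $\nu_k$ be the prior measure of $(\eta_{ik})_{i\in S}$, and let $\nu=\bigotimes_k\nu_k$. If every $\nu_k$ has a bounded density, then $m(y)\le C\prod_{i\in S}\int p_i<\infty$.

Otherwise, $\nu(B)/\operatorname{vol}(B)$ is unbounded over coordinate boxes $B$. Choose boxes $B^m=\prod_{i\in S}B_i^m$ with $B_i^m\subset\mathbb R^K$ and $\nu(B^m)\ge m2^{m|S|}\operatorname{vol}(B^m)$. Put $p_i=1$ outside $S$, and

$$p_i(\eta)=e^{-|\eta|}+\sum_{m\ge1}2^{-m}\,\mathbb 1_{B_i^m}(\eta)/\operatorname{vol}(B_i^m),\qquad i\in S.$$

These functions satisfy (3), and the $m$-th terms alone contribute at least $m$ to the marginal likelihood. So the posterior is improper. As there are no zero rows, the Lebesgue null set on which a series diverges is also null for the prior, and $p_i$ may be redefined there.

It remains to show that $\nu_k$ has a bounded density exactly under (b.1)–(b.3). We drop the index $k$ and restrict all matrices to the rows $S$. If the first part of (b.1) fails, the measure takes only the values $0$ and $\infty$. If the second fails, it is concentrated on a hyperplane.

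Assume (b.1), and let the rows of $P$ be a basis of the orthogonal complement of the columns of $U$. Put $\Sigma(s)=\sum_je^{2s_j}PV_jV_j'P'$. The density at $\eta$ is proportional to $\int \mathrm N(P\eta;0,\Sigma(s))p(s)\,ds$. It is maximal at zero and lower semicontinuous by Fatou's lemma. It is therefore essentially bounded if and only if

$$\int\det\Sigma(s)^{-1/2}p(s)\,ds<\infty.\tag{7}$$

By the Cauchy–Binet formula, $\det\Sigma(s)$ is a positive combination of exponentials indexed by the bases among the columns of the $PV_j$. The greedy algorithm finds the largest exponent. Thus $\det\Sigma(s)\asymp e^{2f(s)}$ where, for $s_{j_1}\ge s_{j_2}\ge\cdots$,

$$f(s)=\sum_ms_{j_m}\big[\operatorname{rk}(S,\{j_1,\dots,j_m\})-\operatorname{rk}(S,\{j_1,\dots,j_{m-1}\})\big].$$

If all $c_j$ are finite, the integrand of (7) is of the order $\exp\{\sum_jg_j(s_j)-f(s)\}$. The exponent is linear on each simplicial cone given by an ordering of $0$ and the $s_j$. These cones are generated by vectors $\pm\mathbb 1_T$, so (7) holds exactly when the exponent is negative at all of them. At $\mathbb 1_T$ this is (b.2), and at $-\mathbb 1_T$ it is (b.3).

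If some $c_j$ are infinite, the upper bound holds with arbitrarily large finite values in their place, which gives sufficiency. The lower bound remains valid within distance one of the rays through $\mathbb 1_T$, and through $-\mathbb 1_T$ when $c(T)<\infty$. This gives necessity. ∎

### A.2 The Volume of a Perturbed Polyhedron

We use the error bound of Hoffman (1952). For every matrix $B$ there is a constant $C$ such that

$$\operatorname{dist}(x,\{z:Bz\le b\})\le C\,|(Bx-b)^+|$$

for all $x$ and all $b$ for which this polyhedron is non-empty.

For $v\in\mathbb R^L$, put $P(v)=\{\beta:\ell_l(\beta)\le e^{v_l}\text{ for all }l\}$ and $A_t=\{l:v_l<t\}$. If $Q(A_0)\neq\emptyset$, let $\Psi(v)$ be the difference of the two integrals in (5). We write $v+R$ for the vector with entries $v_l+R$.

**Lemma.** *Let $Q^\circ(\{1,\dots,L\})=\{0\}$. There are $R_0,C>0$, depending only on the $\ell_l$, such that:*

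1. *If $P(v)\ne\emptyset$, then $Q(A_{-R_0})\ne\emptyset$.*
2. *If $Q(A_0)\ne\emptyset$, then $\operatorname{vol}P(v+R)\le Ce^{\Psi(v)+DR}$ for all $R\ge0$.*
3. *If $Q(A_0)\ne\emptyset$, then $\operatorname{vol}P(v+R_0)\ge C^{-1}e^{\Psi(v)}$.*

*Proof.* If $Q(A)=\emptyset$, Farkas' lemma gives $\inf_\beta\max_{l\in A}\ell_l(\beta)>0$. There are finitely many $A$, so statement 1 holds for all large $R_0$.

Now fix $\beta^*\in Q(A_0)$. Put $Q_t=Q(A_t)$ for $t\le0$, and $Q_t=\beta^*+Q^\circ(A_t)$ for $t>0$. These polyhedra decrease from $\mathbb R^D$ to $\{\beta^*\}$ and form a left-continuous step function of $t$. Let

$$t_m=\max\{t:\dim Q_t\ge m\},\qquad m=1,\dots,D.$$

Then $\dim Q_t=\#\{m:t_m\ge t\}$, and hence $\sum_mt_m=\Psi(v)$.

Choose successively linearly independent vectors $u_m$ with $\beta^*+u_m\in Q_{t_m}$. Then $Q_t-\beta^*$ lies in the span of the first $\dim Q_t$ of them. We use coordinates $\beta=\beta^*+\sum_m\xi_mu_m$. The point $\beta^*$ and the basis can be chosen to depend only on the ordering, including ties, of $0,v_1,\dots,v_L$. There are finitely many orderings, so all constants below are uniform in $v$.

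For statement 2, let $\beta\in P(v+R)$. It violates the inequalities defining $Q_t$ by at most $Ce^{t+R}$. This is immediate for $t\le0$. For $t>0$ it follows from $\ell_l^\circ(\beta-\beta^*)=\ell_l(\beta)-\ell_l(\beta^*)$. Hoffman's bound gives $\operatorname{dist}(\beta,Q_t)\le Ce^{t+R}$. For $t>t_m$ the coordinate $\xi_m$ vanishes on $Q_t$. Letting $t\downarrow t_m$ gives $|\xi_m|\le Ce^{t_m+R}$, and multiplying these bounds proves the claim.

For statement 3, let $0\le\xi_m\le e^{t_m}/D$ for all $m$, and fix $l$. We split the terms of $\ell_l(\beta)$ into three groups.

- Terms with $t_m\le v_l$ contribute at most $Ce^{v_l}$.
- Terms with $t_m>\max(v_l,0)$ are non-positive, because $\ell_l^\circ(u_m)\le0$.
- What remains is $\ell_l(\beta^*+\sum_{v_l<t_m\le0}\xi_mu_m)$. If $v_l\ge0$, this equals $\ell_l(\beta^*)\le Ce^{v_l}$. If $v_l<0$, the argument is a convex combination of $\beta^*$ and points $\beta^*+u_m$, at all of which $\ell_l\le0$.

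So for large $R_0$ the whole box lies in $P(v+R_0)$. Its volume is at least $C^{-1}e^{\Psi(v)}$. ∎

### A.3 Proofs of Theorem 2 and Corollary 1

The statement on sums follows by expanding the likelihood, so we consider a single kernel $F$. Necessity will use only (K1), and sufficiency only (K2).

*Step 1: Preliminaries.* Suppose that $Q^\circ(\{1,\dots,L\})$ contains some $u\ne0$. Then $\Delta(\beta+tu,x)\le\Delta(\beta,x)$ for $t\ge0$. By (K1), $M(x):=\int F\,d\beta$ is infinite for all $x$, and (d.1) fails as well. We may therefore assume the hypothesis of the Lemma.

The sets $A_t$ belonging to $v$ and $\tilde v$ differ only when $t$ lies between some $v_l$ and $\tilde v_l$. Hence, wherever $\Psi$ is defined,

$$|\Psi(v)-\Psi(\tilde v)|\le D\sum_l|v_l-\tilde v_l|.\tag{8}$$

Partition $\mathbb R^q$ into finitely many relatively open polyhedral cones on which $h$ and the $v_l$ are linear and the ordering of $0,v_1,\dots,v_L$ is fixed. Each cone is contained in $\mathcal C$ or disjoint from it. In the first case its closure also lies in $\mathcal C$, since $A_0$ can only shrink on the boundary. By (5) and (8), $\Phi$ is linear on this closure. Thus $\mathcal C$, $\mathcal N$ and all $\mathcal N_T$ are finite unions of closed polyhedral cones.

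Put $W(x)=\prod_{j\in\mathcal J_\zeta}(1+|\gamma_j|)^{-\lambda_j}$. Averaging (4) over unit balls and using (2) gives

$$C^{-1}\int W(z)\inf_{|x-z|\le1}M(x)\,dz\ \le\ m(y)\ \le\ C\int W(z)\sup_{|x-z|\le1}M(x)\,dz.\tag{9}$$

*Step 2: Necessity.* Let $\tilde x\in\mathcal C$ and $|x-\tilde x|\le2$. Piecewise linear functions are Lipschitz, so $\Delta(\cdot,x)\le C$ on $P(v(\tilde x)+R_0)$. By (K1) and statement 3 of the Lemma,

$$M(x)\ge C^{-1}e^{\Phi(\tilde x)}.\tag{10}$$

If $\Phi(\tilde x)>0$, the left integrand in (9) grows exponentially in the unit tube around the ray through $\tilde x$. Hence $m(y)=\infty$.

If (d.2) or (d.3) fails, some $\mathcal N_T$ contains a cone of dimension $d\ge\max\{1,\lambda(T)\}$. In the unit tube around this cone, the blocks $\gamma_j$ with $j\notin T$ are bounded. By (10), the left integrand in (9) is at least $C^{-1}(1+|z|)^{-\lambda(T)}$ there. The part of the tube with $2^k\le|z|<2^{k+1}$ has volume at least $C^{-1}2^{kd}$. Summing over $k$ gives $m(y)=\infty$.

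*Step 3: Decay away from $\mathcal N$.* Assume (d.1)–(d.3). On each of the closed cones $G$ that make up $\mathcal C$, apply Hoffman's bound to the system $z\in G$, $\Phi(z)\ge0$. Its solutions include $0$ and lie in $\mathcal N$. So there is an $\epsilon_0>0$ with

$$\Phi(x)\le-\epsilon_0\operatorname{dist}(x,\mathcal N),\qquad x\in\mathcal C.\tag{11}$$

For every $x\in\mathbb R^q$, (K2) gives

$$M(x)\le C_N\sum_{R=0}^\infty e^{-NR}\,e^{h(x)}\operatorname{vol}P(v(x)+R).$$

Consider a non-zero term, and put $A=\{l:v_l(x)<-R-R_0\}$. Statement 1 of the Lemma gives $Q(A)\ne\emptyset$. Let $G$ be one of the closed cones from Step 1 that contains $x$. The solutions of the system

$$z\in G,\qquad v_l(z)\ge0\quad(l\notin A)$$

include $0$ and lie in $\mathcal C$. Since $x$ violates this system by at most $R+R_0$, there is an $\tilde x\in\mathcal C$ with $|x-\tilde x|\le C(1+R)$.

It follows that $P(v(x)+R)\subseteq P(v(\tilde x)+C(1+R))$. By statement 2 of the Lemma and (11),

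$$e^{h(x)}\operatorname{vol}P(v(x)+R)\le e^{C(1+R)+\Phi(\tilde x)}\le e^{C'(1+R)-\epsilon_0\operatorname{dist}(x,\mathcal N)}.$$

The constant $C'$ does not depend on $N$. Choosing $N>C'$ yields $M(x)\le Ce^{-\epsilon_0\operatorname{dist}(x,\mathcal N)}$.

*Step 4: Integration near $\mathcal N$.* By (9), it suffices to show that $W(x)e^{-\epsilon_0\operatorname{dist}(x,G)}$ is integrable for each of the cones $G$ that make up $\mathcal N$. This function is at most

$$C\sum_{R=0}^\infty\ \sum_{u\in\mathbb N_0^{\mathcal J_\zeta}}e^{-(q+1)R-\sum_j\lambda_ju_j}\ \mathbb 1\big[\operatorname{dist}(x,G)\le e^R,\ |\gamma_j|\le e^{u_j}\text{ for all }j\big].$$

Write $G=\{x:f_m(x)\le0\text{ for all }m\}$, with linear $f_m$ scaled so that $f_m(x)\le\operatorname{dist}(x,G)$. We apply the Lemma a second time, now in $\mathbb R^q$. The functions $f_m$ receive level $0$, and the coordinates $\pm\gamma_{jm}$ receive level $u_j$.

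For $t>0$, the resulting cone $Q^\circ(A_t)$ lies in $\mathcal N_{T(t)}$, where $T(t)=\{j:u_j\ge t\}$. Thus (d.2) supplies the hypothesis of the Lemma. For $t\le0$ we have $A_t=\emptyset$. By (d.3), there is an $\epsilon_1>0$ such that

$$\Psi\le\int_0^{|u|}\{\lambda(T(t))-\epsilon_1\}\,dt=\sum_j\lambda_ju_j-\epsilon_1|u|.$$

The indicator has integral at most $Ce^{\Psi+qR}$. The whole integral is therefore at most $C\sum_{R,u}e^{-R-\epsilon_1|u|}<\infty$. This proves Theorem 2. ∎

*Proof of Corollary 1.* Necessity follows from Steps 1 and 2, because (K1) holds with $\epsilon=0$. Passing to $\epsilon>0$ only raises levels that were zero, so $\mathcal C$ is unchanged. By (8) and the side condition, the new function $\Phi_\epsilon$ satisfies

$$|\Phi_\epsilon(x)-\Phi(x)|\le D\epsilon\sum_{i:\,y_i>0}\zeta_i^-\le C\epsilon\operatorname{dist}(x,\mathcal N).$$

By (11), for small $\epsilon$ it is non-positive and has the same zero set. Steps 3 and 4 now apply. ∎

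### A.4 Proofs for Sections 4.1 and 4.2

*Formula (6).* Write $\kappa(T)=\sum_{j\in T}\kappa_j$ and $T^c=\mathcal J_1\setminus T$. The set $Q(A_t)$ is empty if $c(T_t^c)=\infty$. Otherwise it is given by $\mu_i=y_i$ for $i\in I_t$ and $\beta_j=0$ for $j\in T_t^c$. This identifies $\mathcal C$. On $\mathcal C$ we have, for $t<0$ and $t>0$ respectively,

$$\operatorname{codim}Q(A_t)=\kappa(T_t^c)+\operatorname{rk}_1(I_t,T_t),\qquad\dim Q^\circ(A_t)=r_1+\kappa(T_t)-\operatorname{rk}_1(I_t,T_t).$$

Writing positive and negative parts as integrals of indicators gives

$$h=\int_{-\infty}^0\{|I_t|+\kappa(T_t^c)-c(T_t^c)\}\,dt-\int_0^\infty\{n-|I_t|+\kappa(T_t)+2a(T_t)\}\,dt.$$

Inserting these expressions in (5) yields (6). ∎

*Proof of Corollary 2.* On $\mathcal C$, genericity gives $\operatorname{df}(I_0,T_0)=0$, and hence $\operatorname{df}(I_t,T_t)=0$ for all $t\le0$. Moreover,

$$\operatorname{df}(I,T)\le\operatorname{df}(I,\emptyset)\le n-r_1.$$

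The last inequality is an equality exactly when every linear relation among the rows of $U_1$ is supported on $I$. This means that all observations outside $I$ have leverage one.

Since $a_j,c_j>0$, formula (6) gives $\Phi\le0$. Equality holds exactly when $s=0$ and $\zeta_i\le0$ for all observations of leverage less than one. For $s=0$, membership of $\mathcal C$ means that the rows $I_0$ of $X_1$ are independent. This proves statement 1.

If $\operatorname{rk}(X_1)=n$, a negative scale intercept with all other coefficients zero violates (d.2). If $\operatorname{rk}(X_1)<n$, choose a minimal dependent set of rows of $X_1$. Its members have leverage less than one, so every point of $\mathcal N$ has $\zeta_i=0$ for one of them. This equation determines the intercept from the other coefficients. Hence $\mathcal N_\emptyset=\{0\}$, and $\dim\mathcal N_T\le\kappa(T)<\lambda(T)$ for $T\ne\emptyset$. This proves statement 2.

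For statement 3, put $u_i=\zeta_i^--\zeta_i^+/2$, which has the sign of $-\zeta_i$. The arguments above apply to a location-scale kernel with log scales $u_i$. The beta and gamma pairs, with $\epsilon=0$, arise from it by replacing some levels $u_i$ by $\min(u_i,0)$. This preserves $\mathcal C$, cannot increase $\Phi$, and changes nothing where all $u_i\le0$. The set $\mathcal N$ lies in that region and is therefore unchanged. The side condition of Corollary 1 holds for the same reason. ∎

*Proof of Corollary 3.* Exact cover by 3-sets asks whether $m$ out of $N$ given triples cover a set of $3m$ points. It is NP-complete (Garey and Johnson, 1979), and we may assume $N>m$. Let $B$ be the $3m\times N$ incidence matrix, and put $n=N+1$. Let the columns of $U_2$ be a rational basis of

$$\{(w,t)\in\mathbb R^N\times\mathbb R:Bw=t\mathbb 1\}.$$

Let $U_1$ have rows $(1,i,\dots,i^m)$, and put $y_i=i^{m+1}$. These data are generic, and no observation has leverage one. A set of rows of $U_1$ is independent exactly when it has at most $m+1$ members.

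By Corollary 2, the posterior is improper exactly when the subspace contains a non-zero $(w,t)\ge0$ with at most $m+1$ non-zero entries. Such a vector has $t>0$, so at most $m$ triples cover all points. Conversely, the indicator of an exact cover, together with $t=1$, is such a vector. ∎

*Proof of Corollary 4.* Here $D=0$ and $\Phi=h$. Choosing the first summand for observation $i$ imposes $\zeta_{i1}\le0$ and contributes $y_i\zeta_{i1}-\zeta_{i2}^+\le0$. Choosing the second contributes $-\zeta_{i2}^-\le0$. So (d.1) always holds. The union of the zero sets over all choices is the stated set. Conditions (d.2) and (d.3) hold for a finite union exactly when they hold for each member. ∎

### A.5 Proof of Theorem 3

*Impropriety on $\mathcal S$.* The set $\mathcal S$ is the union of the images of the smooth maps

$$G_\pm(\theta,u)=(\mu_1+\sigma_1u,\ \mu_2\pm\sigma_2u),\qquad u\in\mathbb R^n.$$

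By Sard's theorem, almost every $y\in\mathcal S$ equals $G_\pm(\theta^*,u^*)$ at a point where the derivative is surjective. Put $\varepsilon_k=(y_k-\mu_k)/\sigma_k$ and $f(\theta,y)=\varepsilon_2\mp\varepsilon_1$. Differentiate the identity $f(\theta,G_\pm(\theta,u))=0$. Since $\partial f/\partial y$ is surjective, so is $\partial f/\partial\theta$ at $(\theta^*,y)$. For small $t$, the points of a fixed neighbourhood of $\theta^*$ with $|f|\le t$ therefore have volume at least $C^{-1}t^n$.

Write $\eta_i=\alpha+o_i$, where $\alpha$ is the intercept. The likelihood is

$$\prod_i\frac{\sqrt{1+\eta_i^2}}{2\pi\sigma_{1i}\sigma_{2i}}\exp\left\{-\tfrac12\varepsilon_{1i}^2-\tfrac12(1+\eta_i^2)(\varepsilon_{2i}-\rho_i\varepsilon_{1i})^2\right\}.$$

Let $|o|\le1$ and let $\pm\alpha$ be large. On the above set with $t=1/|\alpha|$, the likelihood is at least $C^{-1}|\alpha|^n$. The prior density of $\theta$ is locally bounded away from zero. So the integral over $\theta$ is bounded below, and the integral over $\alpha$ diverges.

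*Propriety outside $\mathcal S$.* The set $\mathcal S$ is definable in the real exponential field, which is o-minimal (Wilkie, 1996). In an o-minimal structure, every non-empty definable set satisfies $\dim(\overline{\mathcal S}\setminus\mathcal S)<\dim\mathcal S$ (van den Dries, 1998, Chapter 4, Theorem 1.8). Hence $\overline{\mathcal S}\setminus\mathcal S$ is a null set.

If $n\le2$, or if $X_1$ or $X_2$ has rank $n$, then $\mathcal S$ has full measure and there is nothing to prove. Otherwise, almost all of its complement is covered by countably many compact boxes $B=B_1\times B_2$ of the following kind: for some $d>0$, $B$ has distance at least $d$ from $\mathcal S$, and $B_k$ has distance at least $d$ from the column space of $X_k$. It suffices to show that $\int_Bm(y)\,dy$, which is the prior integral of $\mathbb P(Y\in B)$, is finite.

Write $\mu_k=m_k\mathbb 1+\tilde\mu_k$ with intercept $m_k$. After translating the flat scale intercepts, we have $\log\sigma_{ki}=z_k+w_{ki}$ with flat $z_k$ and $\max_iw_{ki}=0$. Put $H_k=|w_k|$. By the assumptions on the priors, $H_k^4$, $|o|$ and $\log(1+|\tilde\mu_k|)$ have finite prior means.

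Represent the responses as

$$Y_k=\mu_k+\sigma_k\varepsilon_k,\qquad\varepsilon_{1i}=\rho_i\varepsilon_{2i}+\sqrt{1-\rho_i^2}\,\varepsilon_{3i},$$

with independent standard normal vectors $\varepsilon_2,\varepsilon_3$. Let $Z$ be $e^{w_{11}}\varepsilon_{11}-e^{w_{12}}\varepsilon_{12}$ divided by its standard deviation, and put

$$\Xi=1+|\varepsilon_2|+|\varepsilon_3|+\log^+(1/|Z|).$$

Uniformly in all parameters, $\mathbb P(\Xi\ge t)\le Ce^{-t/C}$. The event $Y\in B$ has three consequences.

(i) Since $Y_1\in B_1$, we have $e^{z_1}|\varepsilon_1|\ge d$ and $e^{z_1-H_1}|Z|\le C(1+|\tilde\mu_1|)$. Given $z_1$, the intercept $m_1$ lies in an interval of bounded length. For fixed errors, the possible values of $(m_1,z_1)$ therefore have measure at most

$$C\{1+H_1+\log(1+|\tilde\mu_1|)\}\,\Xi.$$

(ii) If $|\alpha|>2|o|$, all $\eta_i$ have the sign $\pm$ of $\alpha$, and $1-|\rho_i|\le\sqrt{1-\rho_i^2}\le2/|\alpha|$. The point $(Y_1,\mu_2\pm\sigma_2\varepsilon_1)$ lies in $\mathcal S$, so $d\le e^{z_2}|\varepsilon_2\mp\varepsilon_1|\le2e^{z_2}\Xi/|\alpha|$. In all cases,

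$$|\alpha|\le C(|o|+e^{z_2})\,\Xi.$$

(iii) The values of $m_2$ with $Y_2\in B_2$ form an interval of bounded length. Let $E$ be the event that this interval is non-empty. On $E$ we have $e^{z_2}|\varepsilon_2|\ge d$, so $\mathbb P(E)\le Ce^{z_2}$. Also, all differences between coordinates of $Y_2$ are bounded on $E$. As $n\ge3$, we can condition on one coordinate and confine two others, including one with $w_{2i}=0$, to intervals of bounded length. Together these bounds give

$$\mathbb P(E)\le C\bar p,\qquad\bar p=\exp\{-|z_2|-(z_2-H_2)^+\}.$$

Now integrate $\mathbb P(Y\in B)$ over $m_1,z_1,m_2$, and split the expectation according to $k\le\Xi<k+1$. Apart from the factor $1+H_1+\log(1+|\tilde\mu_1|)$, the result is at most

$$C\sum_{k\ge1}k\,\min(\bar p,e^{-k/C})\ \mathbb 1\big[|\alpha|\le Ck(|o|+e^{z_2})\big].$$

Since $\log(1/\bar p)\le2|z_2|$, integration over $\alpha$ gives at most $C(|o|+e^{z_2})\,\bar p\,(1+|z_2|)^3$. Integration over $z_2$ then gives at most $C(1+|o|+H_2^4)$. This bound and the omitted factor are independent under the prior and have finite means. Hence $\int_Bm(y)\,dy<\infty$.

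*The rank condition.* Points of $\mathcal S$ have the form $(y_1,\ \mu_2\pm e^{u}(y_1-\mu_1))$, with $u$ in the column space of $(X_3,X_4)$. Under the stated inequality, $\mathcal S$ is a union of two smooth images of a space of dimension less than $2n$, and so it is null. ∎

### A.6 Verification of the Special Cases

Put $\phi=e^\zeta$ and $\chi(t)=t^te^{-t}/\Gamma(t)$. By Stirling's formula and $t\,\Gamma(t)\to1$ as $t\to0$, we have $\chi(t)\asymp\min(t,\sqrt t)$.

*Beta.* Let $m$ be the mean and $u=\operatorname{logit}y-\mu$. Then

$$y(1-y)\,p=\frac{\chi(m\phi)\,\chi((1-m)\phi)}{\chi(\phi)}\,e^{-\phi\Lambda},\qquad\Lambda=m\log\frac my+(1-m)\log\frac{1-m}{1-y}.$$

Here $\Lambda\asymp\min(u^2,1)$ and $m(1-m)\asymp e^{-|u|}$. For $\phi\le1$ this gives $p\asymp\phi e^{-|u|}$, with $\Delta=|u|$. For $\phi\ge1$ we have $\Delta=\sqrt\phi\,|u|$, and $p\asymp\sqrt\phi$ wherever $\Delta$ is bounded. Moreover, $p\le C\sqrt\phi\,e^{-|u|/2-\phi\Lambda}$ and $|u|/2+\phi\Lambda\ge C^{-1}\min(\Delta^2,\Delta^{2/3})$.

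*Gamma.* With $u=\log y-\mu$, we have $yp=\chi(\phi)e^{-\Lambda}$, where $\Lambda=\phi(e^u-1-u)$ and $\chi(\phi)\asymp e^h$. For $\phi\ge1$, we have $\Delta=\sqrt\phi\,|u|$ and $C^{-1}\min(\Delta^2,\Delta)\le\Lambda\le\Delta^2e^\Delta$.

For $\phi<1$, we have $\Lambda\le e^R+R$ on $-R/\phi\le u\le R$, which gives (K1). If $u<0$, then $\Lambda\ge\phi|u|-1$. If $u>0$, then $\Lambda\ge(\phi^\epsilon u)^k/k!$ for any integer $k\ge\max(2,1/\epsilon)$. This gives (K2).

*Negative binomial.* Put $\Lambda=\phi\log(1+e^\mu/\phi)$. Then $p=e^{-\Lambda}$ for $y=0$, and

$$p\asymp e^{-\Lambda}\phi(1+\phi)^{y-1}\min(1,e^\mu/\phi)^y\quad\text{for }y\ge1.$$

For $\phi\ge1$, we have $\max\{\mu^+,\min(e^\mu,\phi)\log2\}\le\Lambda\le e^\mu$. This gives (K1), as well as $p\le e^{-\mu^+}$ for $y=0$ and $p\le Ce^{-|\mu|/2}$ for $y\ge1$.

For $\phi<1$, we have $\phi\mu^+\le\Lambda\le\phi\mu^++1$ and $\min(1,e^\mu/\phi)=e^{-(\mu^--\zeta^-)^+}$. Both (K1) and (K2) then follow from

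$$\phi^\epsilon\mu^--1/\epsilon\le(\mu^--\zeta^-)^+\le\mu^-.\qquad∎$$

## References

Borinsky, M., Sattelberger, A.-L., Sturmfels, B. and Telen, S. (2022). Bayesian integrals on toric varieties. arXiv:2204.06414.

Callegher, G., Kneib, T., Söding, J. and Wiemann, P. F. V. (2026). Stochastic variational inference for structured additive distributional regression. arXiv:2412.10038, version of August 2026.

Chen, M.-H. and Shao, Q.-M. (2001). Propriety of posterior distribution for dichotomous quantal response models. *Proceedings of the American Mathematical Society* 129, 293–302.

Fahrmeir, L. and Kneib, T. (2009). Propriety of posteriors in structured additive regression models: Theory and empirical evidence. *Journal of Statistical Planning and Inference* 139, 843–859.

Fernández, C. and Steel, M. F. J. (1999). Multivariate Student-t regression models: Pitfalls and inference. *Biometrika* 86, 153–167.

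Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman.

Hobert, J. P. and Casella, G. (1996). The effect of improper priors on Gibbs sampling in hierarchical linear mixed models. *Journal of the American Statistical Association* 91, 1461–1473.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards* 49, 263–265.

Klein, N., Carlan, M., Kneib, T., Lang, S. and Wagner, H. (2019). Bayesian effect selection in structured additive distributional regression models. arXiv:1902.10446. Section, theorem and condition numbers refer to this version.

Klein, N. and Kneib, T. (2016). Scale-dependent priors for variance parameters in structured additive distributional regression. *Bayesian Analysis* 11, 1071–1106.

Klein, N., Kneib, T. and Lang, S. (2015). Bayesian generalized additive models for location, scale, and shape for zero-inflated and overdispersed count data. *Journal of the American Statistical Association* 110, 405–419.

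Michalak, S. E. and Morris, C. N. (2016). Posterior propriety for hierarchical models with log-likelihoods that have norm bounds. *Bayesian Analysis* 11, 545–571.

Natarajan, R. and McCulloch, C. E. (1995). A note on the existence of the posterior distribution for a class of mixed models for binomial responses. *Biometrika* 82, 639–643.

Rao, Y. and Roy, V. (2023). Necessary and sufficient conditions for posterior propriety for generalized linear mixed models. arXiv:2302.00665.

Rigby, R. A. and Stasinopoulos, D. M. (2005). Generalized additive models for location, scale and shape. *Applied Statistics* 54, 507–554.

Sun, D., Tsutakawa, R. K. and He, Z. (2001). Propriety of posteriors with improper priors in hierarchical linear mixed models. *Statistica Sinica* 11, 77–95.

Tak, H. and Morris, C. N. (2017). Data-dependent posterior propriety of a Bayesian beta-binomial-logit model. *Bayesian Analysis* 12, 533–555.

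Tomo, Y., Eguchi, S. and Yoneoka, D. (2026). Revisiting zero-inflated logistic regression: Sign flip under misspecification, existence of the maximum likelihood estimate, and identifiability with shared covariates. arXiv:2604.20322.

van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge University Press.

Weinberg, S. (1960). High-energy behavior in quantum field theory. *Physical Review* 118, 838–849.

Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *Journal of the American Mathematical Society* 9, 1051–1094.
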